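\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\allowdisplaybreaks

\title[A kinetic-fluid model with local alignment]{A short construction of weak solutions to a kinetic-fluid model with local alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Choi and Karper on global weak solutions of a kinetic flocking equation with local alignment coupled to the incompressible Navier-Stokes equations. The solution is the limit of a time-stepping scheme. Each step consists of a linear elliptic problem, an affine change of velocity and a Gaussian convolution. No truncation, fixed point theorem or velocity averaging lemma is needed. We also give brief treatments of the hydrodynamic limit, in weighted norms, and of the large-time behavior.
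\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Birds, fish and swimming bacteria can move coherently because each individual adapts its velocity to those nearby. The models of Cucker and Smale \cite{CS} and of Motsch and Tadmor \cite{MT} describe this by an average over neighbors. When the range of the average shrinks to zero, one obtains a local alignment force.

We consider particles that align in this way, are subject to noise, and exchange momentum with a viscous fluid. Let $f(x,\xi,t)$ be their distribution on $\Omega:=\T^3\times\R^3$, and let $u(x,t)$ be the fluid velocity. The equations are
\begin{equation}\label{model}
\begin{aligned}
&\partial_tf+\xi\cdot\nabla f+\nabla_\xi\cdot\big(F[f,u]f\big)=\sigma\Delta_\xi f,\\
&\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+\alpha(m_f-\rho_fu),\qquad\nabla\cdot u=0,
\end{aligned}
\end{equation}
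with data $(f_0,u_0)$ and constants $\alpha,\beta,\sigma,\mu>0$. Here
\[
F[f,u]:=\alpha(u-\xi)+\beta(u_f-\xi),\qquad
\rho_f:=\int_{\R^3}f\,d\xi,\qquad m_f:=\int_{\R^3}\xi f\,d\xi,
\]
and $u_f:=m_f/\rho_f$, with $u_f:=0$ where $\rho_f=0$. The case $\beta=0$ is the Vlasov-Fokker-Planck-Navier-Stokes system \cite{CKL}. The case $\alpha=0$ is a flocking equation of the type studied in \cite{KMT,KMT2}.

Global weak solutions of \eqref{model} were constructed by Carrillo, Choi and Karper \cite{CCK}. The obstacles are the low regularity of $u$ and the product $fu_f$, since $u_f$ is uncontrolled near vacuum. Following \cite{KMT}, they truncate both velocities, regularize $u_f$ and mollify the convection. They solve the resulting system by linear kinetic theory and Schauder's theorem, and then remove two parameters in succession. Each of these three stages uses velocity averaging, and the last also uses Egorov's theorem. Later constructions for related systems also begin by regularizing the equations. See \cite{CJ} for compressible fluids, \cite{ST} for nonlinear alignment without fluid, and \cite{DH} for a one-parameter approximation, solved by contraction, in the absence of alignment.

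In this paper we discretize time and leave the coefficients untouched. The proof rests on three observations.
\begin{itemize}
\item The force $F$ is affine in $\xi$, with constant slope. An Euler step $\xi\mapsto\xi+hF$ therefore has constant Jacobian, however rough $u$ and $u_f$ are. Combined with a linear implicit step for the fluid, it satisfies a discrete energy inequality.
\item Over a time $\tau$, the discrete density stays within $C\tau^{1/4}$ in $L^1$ of a solution of Kolmogorov's equation. That solution is a Gaussian convolution, so the densities themselves are strongly compact, uniformly in time.
\item The map $f\mapsto fu_f$ is H\"older continuous in $L^1$ on sets of bounded mass and energy. Vacuum thus needs no separate treatment.
\end{itemize}
Besides Kolmogorov's explicit kernel, we use only the theorems of Lax-Milgram, Sobolev, Rellich and Arzel\`a-Ascoli. The hypothesis $\sigma>0$, which is part of the theorem in \cite{CCK}, is essential to the second observation.

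Several ingredients have a history. The fluid step is the classical semi-implicit scheme \cite{Temam}, and Barrett and S\"uli \cite{BS} used time discretization for fluids coupled to Fokker-Planck equations. Splitting schemes for kinetic Fokker-Planck equations appear in \cite{CG,DuL,BCD}. Obtaining $L^1$ compactness from hypoellipticity goes back to DiPerna and Lions \cite{DL}. The closest precedent for our compactness argument is the work of Hao, R\"ockner and Zhang \cite{HRZ}, who solve nondegenerate density dependent stochastic equations through an Euler scheme and its Duhamel formula. What we add is a scheme for \eqref{model} in which these ideas need nothing beyond the natural bounds.

The paper \cite{CCK} also studies a hydrodynamic limit and the large-time behavior. We include short arguments for both, with no claim of a new method. The first uses Yau's relative entropy \cite{Yau} and the stress estimate of \cite{KMT2}, arranged as in Shvydkoy and Tan \cite{ST}, who obtain the rate $O(\eps)$ without a fluid. The second rearranges the computation in \cite{CCK}.

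Section 2 contains the statements and Section 3 two elementary lemmas. The existence theorem is proved in Section 4. Sections 5 and 6 treat the two complements and are not needed for it.

\textbf{Notation.-} The torus has unit volume, and $\nabla,\Delta$ act on $x$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\T^3)$, and omit the Lebesgue measure in integrals over these sets. We put $\gamma:=\alpha+\beta$, $M_0:=\int_\Omega f_0$, and
\[
\EE(f,u):=\frac12\int_\Omega|\xi|^2f+\frac12\|u\|_2^2,\qquad
Q(f,u):=\int_\Omega f\big(\alpha|u-\xi|^2+\beta|u_f-\xi|^2\big).
\]

\section{Main results}

\subsection{Existence of weak solutions}
Let $\cH$ and $\cV$ be the spaces of divergence-free fields in $L^2(\T^3)$ and $H^1(\T^3)$. Then $\cV\subset\cH\subset\cV'$ with compact embeddings. We assume
\begin{equation}\label{data}
f_0\in(L^1_+\cap L^\infty)(\Omega),\qquad|\xi|^2f_0\in L^1(\Omega),\qquad u_0\in\cH.
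\end{equation}

\begin{definition}\label{def}
A pair $(f,u)$ is a weak solution of \eqref{model} on $(0,T)$ if the following conditions hold.
\begin{enumerate}
\item $f\in L^\infty(0,T;(L^1_+\cap L^\infty)(\Omega))$ and $|\xi|^2f\in L^\infty(0,T;L^1(\Omega))$.
\item $u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)\cap\mathcal C([0,T];\cV')$.
\item $\nabla_\xi f$ is locally integrable, and for all $\phi\in\mathcal C^1_c(\Omega\times[0,T])$ with $\phi(T)=0$,
\[
-\int_0^T\!\!\int_\Omega\Big(f(\partial_t\phi+\xi\cdot\nabla\phi)+\big(F[f,u]f-\sigma\nabla_\xi f\big)\cdot\nabla_\xi\phi\Big)dt=\int_\Omega f_0\phi(0).
\]
\item For all $t\in[0,T]$ and all divergence-free $\psi\in\mathcal C^1(\T^3\times[0,T])$,
\begin{multline*}
\int_{\T^3}u(t)\cdot\psi(t)+\int_0^t\!\!\int_{\T^3}\big(-u\cdot\partial_t\psi-(u\cdot\nabla)\psi\cdot u+\mu\nabla u:\nabla\psi\big)\,ds\\
=\int_{\T^3}u_0\cdot\psi(0)+\alpha\int_0^t\!\!\int_{\T^3}(m_f-\rho_fu)\cdot\psi\,ds.
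\end{multline*}
\end{enumerate}
\end{definition}

Our main result is \cite[Theorem 2.1]{CCK}, with its original hypotheses.

\begin{theorem}\label{exist}
Assume \eqref{data}. For every $T>0$, the system \eqref{model} has a weak solution on $(0,T)$. It satisfies in addition $f\in\mathcal C([0,T];L^1(\Omega))$ and $\nabla_\xi f\in L^2(\Omega\times(0,T))$.
\end{theorem}

\begin{remark}\label{growth}
In \cite{CCK} the behavior of $\phi$ for large $\xi$ is left unspecified. Nothing is lost by taking compact support: (3) extends to every $\mathcal C^1$ function with $\phi(T)=0$ and $|\phi|+(1+|\xi|)|\nabla_\xi\phi|\le C(1+|\xi|^2)$ for which the integrals converge absolutely. To see this, test with $\phi\,\chi(\xi/R)$ for a smooth cutoff $\chi$, and integrate by parts in the new term containing $\nabla_\xi f$. The new terms are at most $C\int_0^T\!\int_{|\xi|\ge R}f(1+|\xi||F|)\,dt$. This tends to zero, since $f|F|^2$ is integrable by (1), (2) and Lemma \ref{mom}(i).
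\end{remark}

\subsection{Hydrodynamic limit}
Let $\alpha=1$ and $\beta=\sigma=1/\eps$. The limit system is
\begin{equation}\label{limit}
\begin{aligned}
&\partial_tr+\nabla\cdot(rw)=0,\qquad\partial_tw+w\cdot\nabla w+\nabla\log r=v-w,\\
&\partial_tv+v\cdot\nabla v+\nabla q=\mu\Delta v+r(w-v),\qquad\nabla\cdot v=0.
\end{aligned}
\end{equation}
Define $M_{r,w}:=(2\pi)^{-3/2}r\,e^{-|\xi-w|^2/2}$ and
\[
\mathcal F:=\EE(f,u)+\int_\Omega f\log f,\qquad D:=\int_\Omega\frac{|\nabla_\xi f+(\xi-u_f)f|^2}{f}.
\]
We show in Section 5 that the solutions constructed for Theorem \ref{exist} satisfy
\begin{equation}\label{entropy}
\mathcal F(t)+\int_0^t\Big(\frac D\eps+\int_\Omega f|u-\xi|^2+\mu\|\nabla u\|_2^2\Big)ds\le\mathcal F(0)+3M_0t.
\end{equation}

\begin{theorem}\label{hydro}
Let $(r,w,v)$ solve \eqref{limit}, with $r>0$, $r,w\in\mathcal C^1(\T^3\times[0,T^*])$ and $v\in\mathcal C([0,T^*];H^3)\cap\mathcal C^1([0,T^*];L^2)$. Let $(f^\eps,u^\eps)$ be weak solutions with data $(M_{r,w}(0),v(0))$ that satisfy \eqref{entropy} for a.e.\ $t$. Then, for small $\eps$ and a.e.\ $t\le T^*$,
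\[
\|f^\eps-M_{r,w}\|_1^2+\|\sqrt{\rho_{f^\eps}}-\sqrt r\|_2^2+\int_{\T^3}\rho_{f^\eps}|u_{f^\eps}-w|^2+\|u^\eps-v\|_2^2\le C\eps.
\]
In particular, $\rho_{f^\eps}u_{f^\eps}\to rw$ and $\rho_{f^\eps}|u_{f^\eps}|^2\to r|w|^2$ in $L^\infty(0,T^*;L^1)$.
\end{theorem}

\begin{remark}
This gives the four convergences in \cite[Theorem 2.2]{CCK}. That statement also displays unweighted $L^2$ bounds for $\rho_{f^\eps}-r$ and $u_{f^\eps}-w$, which we do not prove. The argument in \cite{CCK} also relies on \eqref{entropy}, and it controls weighted quantities as above, with rate $\sqrt\eps$.
\end{remark}

\subsection{Large-time behavior}
Let $\sigma=0$ and $\alpha=\beta=M_0=1$, and put $u_c:=\int_{\T^3}u$ and $\xi_c:=\int_\Omega\xi f$. The total fluctuation of \cite[Theorem 2.3]{CCK} can be written
\[
\mathcal E:=\int_\Omega f|\xi-\xi_c|^2+\|u-u_c\|_2^2+\frac12|u_c-\xi_c|^2.
\]

\begin{theorem}\label{large}
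Let $(f,u)$ be a global classical solution whose energy is locally bounded in time. If $\sup_{t\ge0}\|\rho_f\|_{3/2}<\infty$, then $\mathcal E'\le-C\mathcal E$ a.e., where $C>0$ depends only on $\mu$ and this supremum.
\end{theorem}

\section{Preliminary material}

For $A>0$, consider the closed subset of $L^1(\Omega)$
\[
\cP_A:=\Big\{f:\ 0\le f\le A,\ \int_\Omega(1+|\xi|^2)f\le A\Big\}.
\]

\subsection{Moments and nonlinear terms}
Part (i) of the next lemma is the usual moment interpolation. Part (ii) replaces the analysis of vacuum regions.

\begin{lemma}\label{mom}
Let $f,g\in\cP_A$ and $u,v\in L^3(\T^3)$. With $C=C(A)$,
\begin{enumerate}
\item[(i)] $\|\rho_f\|_{5/3}+\|m_f\|_{5/4}\le C$;
\item[(ii)] $\|\xi(f-g)\|_1+\|fu_f-gu_g\|_1\le C\|f-g\|_1^{1/2}$;
\item[(iii)] $\|fu-gv\|_1\le C\|f-g\|_1^{1/6}\|u\|_3+C\|u-v\|_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e(x):=\int|\xi|^2f\,d\xi$. For $k=0,1$ we have $\int|\xi|^kf\,d\xi\le CR^{3+k}+R^{k-2}e$. The choice $R=e^{1/5}$ gives $\rho_f\le Ce^{3/5}$ and $|m_f|\le Ce^{4/5}$.

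(ii) The first term is bounded by the Cauchy-Schwarz inequality. For the second, let $b:=u_f\mathbf 1_{\{|u_f|\le R\}}$. Since $\rho_f|u_f|^2\le e$, we have $\|m_f-\rho_fb\|_1\le A/R$. Since $b$ does not depend on $\xi$, we have $\|g(u_g-b)\|_1=\|m_g-\rho_gb\|_1$, and likewise for $f$. Hence
\begin{align*}
\|fu_f-gu_g\|_1&\le\|m_f-\rho_fb\|_1+R\|f-g\|_1+\|m_g-\rho_gb\|_1\\
&\le2A/R+2R\|f-g\|_1+\|\xi(f-g)\|_1.
\end{align*}
Now take $R=\|f-g\|_1^{-1/2}$.

(iii) The left-hand side is at most $\|\rho_{|f-g|}\|_{3/2}\|u\|_3+\|\rho_g\|_{3/2}\|u-v\|_3$. Interpolate between $L^1$ and $L^{5/3}$ and use (i).
\end{proof}

\subsection{The Kolmogorov semigroup}
The equation $\partial_tg+\xi\cdot\nabla g=\sigma\Delta_\xi g$ is solved explicitly by Fourier transform \cite{Kol}. Let $G_t$ be the centered Gaussian probability density on $\R^6$ with
\[
\widehat G_t(k,\zeta)=\exp\Big(-\sigma\int_0^t|\zeta+sk|^2ds\Big).
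\]
The solution operator and its adjoint are
\[
K_tg=G_t*\big[g(x-t\xi,\xi)\big],\qquad
K_t^*\phi(x,\xi)=\int_{\R^6}G_t(y,\eta)\,\phi(x+t\xi+y,\xi+\eta)\,dy\,d\eta.
\]
Thus $K_t$ is a strongly continuous semigroup on $L^1(\Omega)$. It preserves positivity and mass, does not increase any $L^p$ norm, and satisfies
\begin{equation}\label{Kmom}
\int_\Omega|\xi|^2K_tg=\int_\Omega(|\xi|^2+6\sigma t)\,g.
\end{equation}
With $L:=\xi\cdot\nabla+\sigma\Delta_\xi$, we have $\partial_tK_t^*\phi=K_t^*L\phi$ for $\phi\in\mathcal C_c^\infty(\Omega)$.

\begin{lemma}\label{kol}
For $t>0$,
\begin{enumerate}
\item[(i)] $\|\nabla_\xi K_t^*\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$;
\item[(ii)] $K_t\cP_A$ is relatively compact in $L^1(\Omega)$;
\item[(iii)] $\|K_tg\|_2^2+\frac{\sigma t}2\|\nabla_\xi K_tg\|_2^2\le\|g\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving the derivative onto the kernel gives the constant $\|t\nabla_yG_t+\nabla_\eta G_t\|_{L^1(\R^6)}$. It equals $Ct^{-1/2}$, because $G_t(y,\eta)=t^{-6}G_1(t^{-3/2}y,t^{-1/2}\eta)$.

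(ii) The set is bounded in $W^{1,1}(\Omega)$, and its mass on $\{|\xi|>R\}$ is $O(R^{-2})$ by \eqref{Kmom}. Rellich's theorem applies.

(iii) We have $\int_0^t|\zeta+sk|^2ds=\frac t4|\zeta|^2+\frac t3|\frac32\zeta+tk|^2$, so $(1+\frac{\sigma t}2|\zeta|^2)|\widehat G_t|^2\le1$. The shear $(x,\xi)\mapsto(x-t\xi,\xi)$ preserves measure, and Plancherel's theorem concludes.
\end{proof}

\section{Global existence of weak solutions (Theorem \ref{exist})}

\subsection{The scheme}
Let $N\ge2\gamma T$ be an integer, $h:=T/N$ and $t_n:=nh$. Start from $f^0:=f_0$ and $u^0:=e^{h\Delta}u_0\in\cV$. Then $\|u^0\|_2\le\|u_0\|_2$, $h\|\nabla u^0\|_2^2\le\|u_0\|_2^2$, and $u^0\to u_0$ in $\cH$ as $h\to0$.

Given $(f^n,u^n)$, first find $u^{n+1}\in\cV$ such that, for all $\psi\in\cV$,
\begin{multline}\label{fluid}
\int_{\T^3}\Big(\frac{u^{n+1}-u^n}h\cdot\psi-(u^n\cdot\nabla)\psi\cdot u^{n+1}+\mu\nabla u^{n+1}:\nabla\psi\Big)\\
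=\alpha\int_{\T^3}(m_{f^n}-\rho_{f^n}u^{n+1})\cdot\psi.
\end{multline}
Next, put $F^n:=F[f^n,u^{n+1}]$ and move each velocity from $\xi$ to $\xi+hF^n$. This produces the density
\begin{equation}\label{kick}
g^n(x,\xi):=\frac1{(1-\gamma h)^3}\,f^n\Big(x,\frac{\xi-h\alpha u^{n+1}(x)-h\beta u_{f^n}(x)}{1-\gamma h}\Big),
\end{equation}
for which
\begin{equation}\label{push}
\int_\Omega g^n\phi=\int_\Omega f^n\,\phi(x,\xi+hF^n).
\end{equation}
Finally, set
\[
f^{n+1}:=K_hg^n.
\]
In the rest of this section, $A$ and $C$ are independent of $h$ and $n$.

\subsection{Uniform bounds}
Write $Q^n:=Q(f^n,u^{n+1})$ and $\EE^n:=\EE(f^n,u^n)$.

\begin{lemma}\label{bounds}
The scheme is well defined, and
\begin{equation}\label{denergy}
\EE^{n+1}+h\mu\|\nabla u^{n+1}\|_2^2+h\Big(1-\frac{\gamma h}2\Big)Q^n\le\EE^n+3\sigma M_0h.
\end{equation}
Moreover, $f^n\in\cP_A$ and $\|u^n\|_2\le C$ for $n\le N$, and
\begin{equation}\label{sums}
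h\sum_{n=0}^N\big(\|u^n\|_\cV^2+\|u^n\|_3^4\big)+h\sum_{n=0}^{N-1}\big(Q^n+\|\nabla_\xi f^{n+1}\|_2^2\big)\le C.
\end{equation}
\end{lemma}

\begin{proof}
1. Suppose that $u^n\in\cV$ and that $f^n\ge0$ is bounded, with mass $M_0$ and finite energy. By Lemma \ref{mom}(i), $\rho_{f^n}\in L^{3/2}$ and $m_{f^n}\in L^{6/5}$. Since $\cV\subset L^6$, for $v,\psi\in\cV$ we have
\begin{multline}\label{cont}
\int_{\T^3}\big(|(u^n\cdot\nabla)\psi\cdot v|+\rho_{f^n}|v\cdot\psi|+|m_{f^n}\cdot\psi|\big)\\
\le C\Big(\big(\|u^n\|_3+\|\rho_{f^n}\|_{3/2}\big)\|v\|_\cV+\|m_{f^n}\|_{6/5}\Big)\|\psi\|_\cV.
\end{multline}
Hence \eqref{fluid} is a linear problem for $u^{n+1}$ with bounded forms. It is coercive, because $\rho_{f^n}\ge0$ and $\int(u^n\cdot\nabla)v\cdot v=0$. The Lax-Milgram theorem gives $u^{n+1}$, and $Q^n$ is finite. The function $f^{n+1}$ is nonnegative, has mass $M_0$, and satisfies $\|f^{n+1}\|_\infty\le(1-\gamma h)^{-3}\|f^n\|_\infty$.

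2. Taking $\psi=u^{n+1}$ in \eqref{fluid} gives
\[
\frac12\|u^{n+1}\|_2^2+h\mu\|\nabla u^{n+1}\|_2^2\le\frac12\|u^n\|_2^2+h\alpha\int_\Omega f^n(\xi-u^{n+1})\cdot u^{n+1}.
\]
By \eqref{Kmom} and \eqref{push},
\[
\frac12\int_\Omega|\xi|^2f^{n+1}=\frac12\int_\Omega|\xi|^2f^n+h\int_\Omega f^n\,\xi\cdot F^n+\frac{h^2}2\int_\Omega f^n|F^n|^2+3\sigma M_0h.
\]
Since $\int f^n(u_{f^n}-\xi)\,d\xi=0$, the two integrals multiplied by $h$ add up to $-hQ^n$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{FQ}
\int_\Omega f^n|F^n|^2\le\gamma Q^n.
\end{equation}
This proves \eqref{denergy} and closes the induction.

3. As $\gamma h\le1/2$, we have $\|f^n\|_\infty\le e^{6\gamma T}\|f_0\|_\infty$. Summing \eqref{denergy} gives $f^n\in\cP_A$, $\|u^n\|_2\le C$, and the bounds on $\|u^n\|_\cV^2$ and $Q^n$ in \eqref{sums}. Next, $\|u^n\|_3^4\le\|u^n\|_2^2\|u^n\|_6^2\le C\|u^n\|_\cV^2$. Finally, Lemma \ref{kol}(iii) and \eqref{kick} yield
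\[
\|f^{n+1}\|_2^2+\frac{\sigma h}2\|\nabla_\xi f^{n+1}\|_2^2\le(1-\gamma h)^{-3}\|f^n\|_2^2\le\|f^n\|_2^2+Ch,
\]
which we sum over $n$.
\end{proof}

\subsection{Compactness}
Compactness of both unknowns comes from the following estimate.

\begin{lemma}\label{key}
If $0\le j<n\le N$ and $\tau:=t_n-t_j$, then
\[
\|u^n-u^j\|_{\cV'}+\|f^n-K_\tau f^j\|_1\le C\tau^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $a_k:=1+\|u^k\|_3$, so that $h\sum_ka_k^4\le C$. By \eqref{fluid} and \eqref{cont},
\[
\|u^{k+1}-u^k\|_{\cV'}\le Ch\,a_k\big(1+\|u^{k+1}\|_\cV\big).
\]
Summing over $j\le k<n$ and using H\"older's inequality with exponents $4,4,2$ gives the bound for $u$.

For $f$, we telescope:
\[
f^n-K_\tau f^j=\sum_{k=j}^{n-1}K_{t_n-t_k}(g^k-f^k).
\]
Lemma \ref{mom}(i) gives $\|F^kf^k\|_1\le Ca_{k+1}$. If $\|\phi\|_\infty\le1$ and $s>0$, then \eqref{push} and Lemma \ref{kol}(i) imply
\[
\Big|\int_\Omega\phi\,K_s(g^k-f^k)\Big|=\Big|\int_\Omega f^k\big[K_s^*\phi(x,\xi+hF^k)-K_s^*\phi(x,\xi)\big]\Big|\le Ch\,s^{-1/2}a_{k+1}.
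\]
Therefore
\[
\|f^n-K_\tau f^j\|_1\le C\Big(h\sum_{i=1}^{n-j}(ih)^{-2/3}\Big)^{3/4}\Big(h\sum_ka_k^4\Big)^{1/4}\le C\tau^{1/4}.\qedhere
\]
\end{proof}

Define the step functions $(f_h,u_h)(t):=(f^n,u^n)$, where $n=\lfloor t/h\rfloor$, and put $u_h^+(t):=u_h(t+h)$ for $t<T$.

\begin{lemma}\label{conv}
There is a pair $(f,u)\in\mathcal C([0,T];L^1(\Omega)\times\cV')$ satisfying (1) and (2) of Definition \ref{def}, with $\nabla_\xi f\in L^2(\Omega\times(0,T))$, such that along a subsequence
\begin{enumerate}
\item[(i)] $(f_h,u_h)\to(f,u)$ in $L^1(\Omega)\times\cV'$, uniformly on $[0,T]$;
\item[(ii)] $u_h,u_h^+\to u$ weakly in $L^2(0,T;\cV)$ and strongly in $L^2(0,T;L^3)$;
\item[(iii)] $\xi f_h\to\xi f$, $f_hu_{f_h}\to fu_f$ and $f_hu_h^+\to fu$ in $L^1(\Omega\times(0,T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\mathcal K$ be the set of all $f^n$, for all $n$ and $N$. We claim that it is totally bounded in $L^1$. Fix $\delta>0$. Only finitely many $N$ have $h>\delta$, so assume $h\le\delta$. If $t_n\le\delta$, take $j=0$. Otherwise choose $j$ with $\delta\le t_n-t_j\le2\delta$. By Lemma \ref{key}, the semigroup property and \eqref{Kmom}, $f^n$ lies within $C\delta^{1/4}$ of
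\[
\{K_sf_0:0\le s\le\delta\}\cup K_\delta\cP_{A'},\qquad A':=(1+6\sigma T)A.
\]
This set is relatively compact by strong continuity and Lemma \ref{kol}(ii). The claim follows.

2. Consequently $\omega(\tau):=\sup_{g\in\mathcal K}\|K_\tau g-g\|_1\to0$ as $\tau\to0$. By Lemma \ref{key},
\[
\|f^n-f^j\|_1+\|u^n-u^j\|_{\cV'}\le C\tau^{1/4}+\omega(\tau),\qquad\tau=t_n-t_j.
\]
Also, the $u^n$ lie in a ball of $\cH$, which is compact in $\cV'$. The Arzel\`a-Ascoli theorem, applied to the piecewise linear interpolants, gives (i) and the continuity of the limit. The uniform convergence holds for $u_h^+$ as well. The bounds of Lemma \ref{bounds} pass to the limit by weak compactness. This gives $f(t)\in\cP_A$, condition (2), $\nabla_\xi f\in L^2$, and the weak convergence in (ii).

3. The strong convergence in (ii) follows from
\[
\|v\|_3^2\le C\|v\|_2\|v\|_\cV\le C\|v\|_{\cV'}^{1/2}\|v\|_\cV^{3/2},
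\]
applied to $u_h-u$ and $u_h^+-u$. Then (iii) follows from Lemma \ref{mom}(ii) and (iii).
\end{proof}

\subsection{The $h\to0$ limit and proof of Theorem \ref{exist}}
Let $\phi\in\mathcal C_c^\infty(\Omega)$. Then $K_h^*\phi=\phi+hL\phi+O(h^2)$ uniformly, since $L^2\phi$ is bounded. By \eqref{push}, Taylor's formula and \eqref{FQ},
\begin{align*}
\int_\Omega f^{n+1}\phi&=\int_\Omega f^n\,(\phi+hL\phi)(x,\xi+hF^n)+O(h^2)\\
&=\int_\Omega f^n\big(\phi+hL\phi+hF^n\cdot\nabla_\xi\phi\big)+O\big(h^2(1+Q^n)\big).
\end{align*}
We sum over $n<\lfloor t/h\rfloor$. By \eqref{sums}, the errors add up to $O(h)$. Lemma \ref{conv} gives in the limit, for every $t\in[0,T]$,
\[
\int_\Omega(f(t)-f_0)\phi=\int_0^t\!\!\int_\Omega\Big(f\,\xi\cdot\nabla\phi+\big(F[f,u]f-\sigma\nabla_\xi f\big)\cdot\nabla_\xi\phi\Big)ds,
\]
where we have integrated by parts once in $\xi$.

In the same way, sum \eqref{fluid} for a smooth divergence-free $\psi$. The convection term converges by Lemma \ref{conv}(ii), and the drag term by Lemma \ref{conv}(iii). Thus
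\[
\int_{\T^3}(u(t)-u_0)\cdot\psi=\int_0^t\!\!\int_{\T^3}\Big((u\cdot\nabla)\psi\cdot u-\mu\nabla u:\nabla\psi+\alpha(m_f-\rho_fu)\cdot\psi\Big)ds.
\]
By the product rule, these identities extend to test functions $\theta(t)\phi$ and $\theta(t)\psi$ with $\theta\in\mathcal C^1$. Finite sums of such products approximate the test functions of Definition \ref{def} in $\mathcal C^1$. For $\phi$ this can be done within a fixed compact set, and for $\psi$ one takes Fej\'er means in $x$. Hence (3) and (4) hold, and Theorem \ref{exist} is proved. \qed

\section{Hydrodynamic limit (Theorem \ref{hydro})}

\subsection{Entropy of weak solutions}
Let $S(f):=\int_\Omega f\log f$ and $I(f):=\int_\Omega|\nabla_\xi f|^2/f$.

\begin{lemma}\label{ent}
For all $t\in[0,T]$, the solution constructed in Section 4 satisfies
\begin{gather}
\EE(f,u)(t)+\int_0^t\big(\mu\|\nabla u\|_2^2+Q(f,u)\big)ds\le\EE(f_0,u_0)+3\sigma M_0t,\label{en}\\
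S(f(t))+\sigma\int_0^tI(f)\,ds\le S(f_0)+3\gamma M_0t.\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
1. Along a further subsequence, $f_h$, $u_h^+$ and $f_hu_{f_h}$ converge a.e. So $u_{f_h}\to u_f$ a.e.\ on $\{f>0\}$. Summing \eqref{denergy} and using Fatou's lemma and weak lower semicontinuity gives \eqref{en}.

2. On $\cP_A$ we have $|f\log f|\le Cf^{3/4}$, and $\int_{|\xi|>R}f^{3/4}\le CR^{-3/4}$ by H\"older's inequality. So $S$ is finite and $L^1$-continuous there. Multiply Kolmogorov's equation for $K_sg^n$ by $1+\log(K_sg^n+\delta)$, integrate, and let $\delta\downarrow0$. With \eqref{kick}, this gives
\[
S(f^{n+1})+\sigma\int_0^hI(K_sg^n)\,ds=S(g^n)=S(f^n)-3M_0\log(1-\gamma h).
\]
The functions $\tilde f_h(t_n+s):=K_sg^n$, $0<s\le h$, converge to $f$ in distributions, because $\int_\Omega(K_sg^n-f^n)\phi=O(ha_{n+1})$ for $\phi\in\mathcal C_c^\infty(\Omega)$. The functional
\[
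\int_0^tI(f)\,ds=\sup_{b\in\mathcal C_c^\infty(\Omega\times(0,t);\R^3)}\int_0^t\!\!\int_\Omega f\,(2\nabla_\xi\cdot b-|b|^2)\,ds
\]
is lower semicontinuous for this convergence. Summing over $n$ gives \eqref{en2}.
\end{proof}

In particular $(1+|\xi|)\nabla_\xi f$ is integrable, so the diffusion term converges absolutely for the test functions of Remark \ref{growth}. Expanding the square gives $D=I(f)+\int_\Omega f|\xi-u_f|^2-6M_0$. For $\alpha=1$ and $\beta=\sigma=1/\eps$, the sum of \eqref{en} and \eqref{en2} is therefore \eqref{entropy}.

\subsection{Relative entropy and proof of Theorem \ref{hydro}}
We drop the index $\eps$ and write $\rho:=\rho_f$, $M:=M_{r,w}$, $c:=\xi-w$, $e:=u_f-w$ and $z:=u-v$. Put
\[
\cR:=\int_\Omega f\log\frac fM+\frac12\|z\|_2^2,\qquad
\Pi:=\int_{\R^3}\big((\xi-u_f)\otimes(\xi-u_f)-\mathbb I\big)f\,d\xi.
\]

1. Both $f$ and $M$ have mass $M_0$. We use $\int f\log(f/M_{\rho,u_f})\ge0$ and $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ to get
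\begin{equation}\label{coer}
\cR\ge\|\sqrt\rho-\sqrt r\|_2^2+\frac12\int_{\T^3}\rho|e|^2+\frac12\|z\|_2^2.
\end{equation}
Pinsker's inequality gives $\|f-M\|_1^2\le2M_0\cR$. So it suffices to prove $\cR\le C\eps$. The last two convergences in the theorem then follow by writing $u_f=w+e$.

2. The function $\ell:=\log M+|\xi|^2/2$ is affine in $\xi$, and
\[
\cR=\mathcal F-\int_\Omega f\ell-\int_{\T^3}\Big(u\cdot v-\frac12|v|^2\Big).
\]
By \eqref{limit}, $(\partial_t+\xi\cdot\nabla)\ell=(c\otimes c-\mathbb I):\nabla w+c\cdot(v-w)$. We test the kinetic equation with $\ell$, which is allowed by Remark \ref{growth} and \eqref{entropy}. Alignment and diffusion drop out, since $\nabla_\xi\ell=w$ does not depend on $\xi$. We also test the fluid equation with $v$, after mollifying $v$ in time. In integrated form, for a.e.\ $t$, this gives
\begin{align*}
\frac d{dt}\int_\Omega f\ell&=\int_\Omega f\big[(c\otimes c-\mathbb I):\nabla w+c\cdot(v-w)+(u-\xi)\cdot w\big],\\
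\frac d{dt}\int_{\T^3}\Big(u\cdot v-\frac{|v|^2}2\Big)&=\int_{\T^3}\big[(z\cdot\nabla)v\cdot z-\mu\nabla(u+z):\nabla v+r(w-v)\cdot z\big]\\
&\quad+\int_\Omega f(\xi-u)\cdot v.
\end{align*}
Subtract these from \eqref{entropy}. The viscous terms combine to the dissipation $\mu\|\nabla z\|_2^2$, which we discard. For the other terms we use
\begin{gather*}
-|u-\xi|^2+(c+\xi-u)\cdot(w-v)=-|c-z|^2+z\cdot(w-v),\\
\int_{\R^3}(c\otimes c-\mathbb I)f\,d\xi=\Pi+\rho\,e\otimes e,\qquad
\int_{\R^3}(|c-z|^2-3)f\,d\xi=\Pi:\mathbb I+\rho|e-z|^2.
\end{gather*}
Since $\cR(0)=0$, we arrive at
\[
\cR(t)+\int_0^t\Big(\frac D\eps+\int_{\T^3}\rho|e-z|^2\Big)ds\le\int_0^t(J_1+J_2+J_3)\,ds,
\]
where
\begin{gather*}
J_1:=-\int_{\T^3}\Pi:(\nabla w+\mathbb I),\qquad
J_2:=-\int_{\T^3}(\rho\,e\otimes e:\nabla w+z\otimes z:\nabla v),\\
J_3:=\int_{\T^3}(\rho-r)(w-v)\cdot z.
\end{gather*}

$\bullet$ Estimate of $J_1$: Integration by parts gives $\Pi=\int(\xi-u_f)\otimes\big(\nabla_\xi f+(\xi-u_f)f\big)d\xi$. With $\Theta:=\int_\Omega f|\xi-u_f|^2$, it follows that $\|\Pi\|_1\le\sqrt{\Theta D}$ and, taking the trace, that $\Theta-3M_0\le\sqrt{\Theta D}$. Hence $\Theta\le6M_0+D$, and $J_1\le C(\sqrt D+D)\le D/\eps+C\eps$ for small $\eps$.

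$\bullet$ Estimate of $J_2$: By \eqref{coer}, $J_2\le C\cR$.

$\bullet$ Estimate of $J_3$: Factoring $\rho-r$ and using \eqref{coer},
\[
J_3\le C\int_{\T^3}|\sqrt\rho-\sqrt r|\big(\sqrt\rho\,|e-z|+\sqrt\rho\,|e|+|z|\big)\le\int_{\T^3}\rho|e-z|^2+C\cR.
\]
Thus $\cR(t)\le C\eps+C\int_0^t\cR\,ds$, and Gronwall's lemma concludes. \qed

\section{Asymptotic behavior (Theorem \ref{large})}

Test the kinetic equation with $\xi$ and $|\xi|^2/2$, cut off as in Remark \ref{growth}, and the fluid equation with constants and with $u$. This shows that $u_c+\xi_c$ is constant and that $\EE'=-\mu\|\nabla u\|_2^2-Q$. Since $\mathcal E=2\EE-\frac12|u_c+\xi_c|^2$, we obtain
\[
\mathcal E'\le-2\mu\|\nabla u\|_2^2-2\int_\Omega f|u-\xi|^2.
\]
On the other hand, the Poincar\'e-Sobolev inequality gives
\begin{align*}
\mathcal E&\le\int_\Omega f|\xi-u_c|^2+\|u-u_c\|_2^2\le2\int_\Omega f|u-\xi|^2+\int_{\T^3}(1+2\rho_f)|u-u_c|^2\\
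&\le2\int_\Omega f|u-\xi|^2+C\big(1+\|\rho_f\|_{3/2}\big)\|\nabla u\|_2^2.
\end{align*}
The two inequalities prove the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BS} J. W. Barrett and E. S\"uli, Existence and equilibration of global weak solutions to kinetic models for dilute polymers I, Math. Models Methods Appl. Sci. 21 (2011), 1211--1289.

\bibitem{BCD} G. Brigati, G. Carlier and J. Dolbeault, The fundamental solution of a nonlinear kinetic Fokker-Planck equation, arXiv:2603.26650.

\bibitem{CG} E. A. Carlen and W. Gangbo, Solution of a model Boltzmann equation via steepest descent in the 2-Wasserstein metric, Arch. Ration. Mech. Anal. 172 (2004), 21--64.

\bibitem{CCK} J. A. Carrillo, Y.-P. Choi and T. K. Karper, On the analysis of a coupled kinetic-fluid model with local alignment forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 273--307. Numbering refers to arXiv:1311.5584.

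\bibitem{CKL} M. Chae, K. Kang and J. Lee, Global existence of weak and classical solutions for the Navier-Stokes-Vlasov-Fokker-Planck equations, J. Differential Equations 251 (2011), 2431--2465.

\bibitem{CJ} Y.-P. Choi and J. Jung, Asymptotic analysis for a Vlasov-Fokker-Planck/Navier-Stokes system in a bounded domain, arXiv:1912.13134.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DH} D. Dechicha and T. Hmidi, Weak and strong solutions to Vlasov-Fokker-Planck-Navier-Stokes systems with general equilibria, arXiv:2612.15252.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Fokker-Planck-Boltzmann equation, Comm. Math. Phys. 120 (1988), 1--23.

\bibitem{DuL} M. H. Duong and Y. Lu, An operator splitting scheme for the fractional kinetic Fokker-Planck equation, Discrete Contin. Dyn. Syst. 39 (2019), 5707--5727.

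\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, Euler scheme for density dependent stochastic differential equations, arXiv:2007.15426.

\bibitem{KMT} T. K. Karper, A. Mellet and K. Trivisa, Existence of weak solutions to kinetic flocking models, SIAM J. Math. Anal. 45 (2013), 215--243.

\bibitem{KMT2} T. K. Karper, A. Mellet and K. Trivisa, Hydrodynamic limit of the kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci. 25 (2015), 131--163.

\bibitem{Kol} A. Kolmogoroff, Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung), Ann. of Math. 35 (1934), 116--117.

\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{ST} R. Shvydkoy and C. Tan, Isothermal hydrodynamic limit for kinetic flocking models with nonlinear velocity alignment, arXiv:2609.30457.

\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977, Chapter III.

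\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, Lett. Math. Phys. 22 (1991), 63--80.

\end{thebibliography}
\end{document}
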